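\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\infl}{^{\mathrm{inf}}}
\newcommand{\decomp}{\mathsf{Decomp}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\RFib}{\mathsf{RFib}}
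\newcommand{\Or}{\mathsf{Or}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\rat}{\rightarrowtail}

\begin{document}

\title{Decomposition spaces are determined by their toposes\\ up to partial reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the equivalences between the toposes $\decomp_{/X}$. Two Cauchy complete decomposition spaces have the same topos if and only if they are the diagonal and the reversed diagonal of one bisimplicial space. We deduce that two $\infty$-categories have equivalent twisted arrow categories if and only if they are $A\times_K B$ and $A\op\times_K B$ for a space $K$. We also show that Quillen's $Q$-construction determines an exact category up to dualizing a direct factor.
\end{abstract}

\section{Introduction}

Decomposition spaces \cite{GKT}, also called $2$-Segal spaces \cite{DK}, are the simplicial spaces behind incidence coalgebras and Hall algebras. They include all categories, and the Waldhausen constructions of all exact categories. Together with the CULF maps they form a category $\decomp$. Kock and Spivak \cite{KS} discovered, in the discrete case, that its slices are the presheaf toposes on twisted arrow categories,
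\[
\decomp_{/X}\simeq\Psh(\tw X),
\]
and Hackney and Kock \cite{HK} proved the $\infty$-categorical version. Kock and Spivak asked how invariants of this topos reflect the combinatorics of $X$. Behind that question lies a more basic one: how much of $X$ does the topos remember?

It does not remember everything. It cannot tell $X$ from $X\op$, nor $A\times B$ from $A\op\times B$. The loss can also be local: if $X$ is a directed graph, seen as a one-dimensional simplicial set, then any set of edges can be reversed without changing $\tw X$. These are instances of a single operation. Call \emph{splitting} of $X$ a bisimplicial space $W$ together with an identification of its diagonal with $X$. Such a splitting $\sigma$ defines the \emph{partial reversal}
\[
X^\sigma_n=W([n]\op,[n]),
\]
which has the same edgewise subdivision as $X$. We prove that this operation accounts for every equivalence of toposes, in exactly one way.

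\medskip
\noindent\textbf{Main Theorem} (Theorem~\ref{thm.main}).
{\em Let $X$ and $Y$ be Cauchy complete decomposition spaces. The splittings of $X$ form a set $\Spl(X)$, and there is an equivalence of spaces
\[
\coprod_{\sigma\in\Spl(X)}\Eq(X^\sigma,Y)\iso\Eq(\decomp_{/X},\decomp_{/Y}).
\]}

\noindent
Here $\Eq$ denotes the space of equivalences. Cauchy completeness costs no generality, since every decomposition space has a Cauchy completion with the same topos (Corollary~\ref{cor.cauchy}). The set $\Spl(X)$ is explicit: its elements are the compatible ways of writing each interval of $X$ as a product of two categories (Corollary~\ref{cor.spl}).

The theorem and its proof have the following consequences. The first two do not mention decomposition spaces.
\begin{itemize}
\item Two $\infty$-categories $C$ and $D$ have equivalent twisted arrow categories if and only if $C\simeq A\times_K B$ and $D\simeq A\op\times_K B$ for some $\infty$-categories $A,B$ over a space $K$ (Theorem~\ref{thm.cat}).
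\item Two exact categories have equivalent $Q$-constructions if and only if they are of the form $\EE_1\times\EE_2$ and $\EE_1\op\times\EE_2$ (Theorem~\ref{thm.exact}).
\item The $\infty$-category of Cauchy complete decomposition spaces and CULF maps has automorphism group $\mathbb Z/2$ (Corollary~\ref{cor.aut}), in analogy with To\"en's theorem for $\infty$-categories \cite{Toen}.
\end{itemize}

For the proof, we use that an edge can be extended on the left or on the right. This gives two classes of arrows in $\tw X$, which form a factorization system in both orders, and from which $X$ can be rebuilt. The problem is thus to compare two such structures on one category, with no compatibility assumed. The key point is that compatibility is automatic (Lemmas~\ref{lem.two-nets} and~\ref{lem.two-or}). Each slice of $\tw X$ is then a product of a factor where the two structures agree and a factor where they are opposite, and these local decompositions assemble into $W$.

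The closest earlier results come from order theory. Slav\'{\i}k \cite{Slavik} showed that lattices with isomorphic interval lattices differ by dualizing a direct factor. Lihov\'a \cite{Lihova} described the posets with a given interval poset by pairs of binary relations, and obtained product decompositions in the directed case. Lemma~\ref{lem.two-nets} is in the spirit of Hashimoto's refinement theorem for posets \cite{Hashimoto}. For categories and decomposition spaces, the reconstruction results we know of take the two classes of arrows as given; see \cite{HHLN,Riva} and \cite{BOORS}. The two factorization systems appear in work of Burkin \cite{Burkin} and Hackney \cite{Hackney}. Our Theorem~\ref{thm.rec} is a form of the equivalence of Bergner, Osorno, Ozornova, Rovelli and Scheimbauer \cite{BOORS}, read through Juran's dictionary between double categories and factorization systems \cite{Juran}. We give a short direct proof of it.

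\section{Preliminaries}

\paragraph{Conventions.}
\emph{Category} means $\infty$-category, and we identify a category with its complete Segal space. A category is \emph{bounded} if it has an initial object $0$ and a terminal object $1$, and \emph{pointed} if moreover $0\to1$ is invertible. For a Segal space $Z$ we write $\widehat Z$ for its Rezk completion, and $Z^\natural$ for the idempotent completion of $\widehat Z$. The latter is the category of completely compact objects of $\Psh(\widehat Z)$ \cite[\S5.1.6]{HTT}, so
\begin{equation}\label{eq.morita}
\Eq\big(\Psh(\widehat Z_1),\Psh(\widehat Z_2)\big)\simeq\Eq(Z_1^\natural,Z_2^\natural).
\end{equation}

\paragraph{Decomposition spaces and edgewise subdivision.}
A \emph{decomposition space} is a simplicial space sending the active-inert pushouts of $\Delta$ to pullbacks. A simplicial map is \emph{CULF} if its naturality squares at active maps are pullbacks \cite{GKT}. Left and right fibrations are CULF. The edgewise subdivision is given by $(\sd X)_n=X([n]\op\star[n])$. The natural isomorphism $([n]\op\star[n])\op\cong[n]\op\star[n]$ gives $\sd(X\op)\simeq\sd X$. We use two known results.
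\begin{enumerate}
\item[(A)] A simplicial space $X$ is a decomposition space if and only if $\sd X$ is a Segal space \cite{BOORS2,FGKPW}.
\item[(B)] A simplicial map is CULF if and only if its subdivision is a right fibration. For a decomposition space $X$, subdivision gives $\decomp_{/X}\simeq\RFib(\sd X)\simeq\Psh(\widehat{\sd X})$ \cite{HK}.
\end{enumerate}
We call $X$ \emph{Rezk complete} if $\sd X$ is a complete Segal space, and then write $\tw X$ for this category. This condition holds for all categories and all M\"obius decomposition spaces; it follows from the condition of the same name in \cite{HK}. We call $X$ \emph{Cauchy complete} if in addition $\tw X$ is idempotent complete.

\paragraph{Intervals.}
Let $f$ be an edge of a decomposition space $X$. Its \emph{interval} $I(f)$ is the fibre at $f$ of the long-edge map $X_{\bullet+2}\to X_1$. It is a Segal space with an initial and a terminal object, and there is a CULF map $I(f)\to X$ sending $0\to1$ to $f$ \cite{GKT,HK}. If $X$ is a category, $I(f)$ is the category of factorizations of $f$. Since $0\to 1$ is terminal in $\sd I(f)$, (B) gives
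\begin{equation}\label{eq.slice}
\sd I(f)\simeq(\sd X)_{/f}.
\end{equation}

\paragraph{Bisimplicial spaces.}
For a bisimplicial space $W$ put
\[
(\delta W)_n=W([n],[n]),\qquad(\delta^-W)_n=W([n]\op,[n]).
\]
The isomorphism of ordinals above gives a natural equivalence $\sd\delta W\simeq\sd\delta^-W$. Every ordinal is a retract of every larger one, so $\sd$ and $\delta$ are conservative. In particular, if $X$ is Rezk complete then $I(f)$ is a category: by \eqref{eq.slice}, the subdivision of $I(f)\to\widehat{I(f)}$ is a fully faithful and essentially surjective map of complete Segal spaces.

\begin{lemma}\label{lem.retract}
If $\delta W$ is a Segal space, then restriction to the front and back faces is an equivalence
\[
W_{m+m',\,n+n'}\iso W_{m,n}\times_{W_{0,0}}W_{m',n'}.
\]
In particular $W_{\bullet,0}$ and $W_{0,\bullet}$ are Segal spaces. They are complete if $\delta W$ is.
\end{lemma}
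\begin{proof}
For large $k$, embed $[m+m']$ in $[2k]$ as the segment from $k-m$ to $k+m'$, and retract onto that segment. Do the same for $[n+n']$. This exhibits our map as a retract of the Segal map $W_{2k,2k}\to W_{k,k}\times_{W_{0,0}}W_{k,k}$.

Suppose $\delta W$ is complete. The degeneracy $W_{0,0}\to W_{1,0}$ is a retract of $W_{0,0}\to W_{1,1}$, hence a monomorphism. An invertible arrow of $W_{\bullet,0}$ has invertible, hence degenerate, image under $W_{\bullet,0}\to\delta W$. Applying the retraction shows that it is itself degenerate. The case of $W_{0,\bullet}$ is symmetric.
\end{proof}

\paragraph{Factorization systems.}
We use the following facts about an orthogonal factorization system $(L,R)$ on a category $T$ \cite[\S5.2.8]{HTT}. Each class determines the other. Both are closed under composition and retracts, and $L\cap R$ consists of the invertible arrows. The class $L$ is stable under pushout, and $R$ under pullback. If $g,gf\in R$ then $f\in R$, and dually for $L$. Finally, composition is an equivalence from the full subcategory of $\Fun([2],T)$ on the pairs ``$L$ followed by $R$'' to $\Fun([1],T)$; it is fully faithful by orthogonality alone. We regard $L$ and $R$ as wide subcategories of $T$.

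The next criterion is known for categories; see \cite[\S2]{Juran}.

\begin{lemma}\label{lem.orth}
Let $Z^L\to Z\leftarrow Z^R$ be maps of Segal spaces which are equivalences in degree $0$. If composition $Z^L_1\times_{Z_0}Z^R_1\to Z_1$ is an equivalence, then the arrows from $Z^L$ are left orthogonal in $Z$ to those from $Z^R$. In particular, two wide subcategories form a factorization system as soon as every arrow has a contractible space of factorizations.
\end{lemma}
\begin{proof}
Write $\mathsf L,\mathsf R,\mathsf Z$ for the three spaces of arrows, and let words denote spaces of composable strings. The claim is that the map $\mathsf{LZR}\to\mathsf{LZ}\times_{\mathsf Z}\mathsf{ZR}$, from solved lifting problems to lifting problems, is an equivalence. Substituting $\mathsf Z\simeq\mathsf{LR}$ turns it into $\mathsf{LLRR}\to\mathsf{LLR}\times_{\mathsf{LR}}\mathsf{LRR}$. This is an equivalence, because the compositions $\mathsf{LL}\to\mathsf L$ and $\mathsf{RR}\to\mathsf R$ act on different factors of a fibre product over $Z_0$.
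\end{proof}

\section{From factorization systems to products}

In this section we study pairs of classes that behave locally like the two directions of a product.

\begin{definition}
A \emph{net} on a category is a pair $(L,R)$ such that both $(L,R)$ and $(R,L)$ are factorization systems.
\end{definition}

Both classes of a net satisfy two-out-of-three and are stable under pullback and pushout. Two nets with $L\subseteq L'$ and $R\subseteq R'$ are equal. Nets pull back along CULF functors, by Lemma~\ref{lem.orth}. The \emph{product net} on $A\times B$ has for $L$ the arrows inverted by the projection to $B$, and for $R$ those inverted by the projection to $A$.

\begin{lemma}\label{lem.product}
Every net on a bounded category $J$ is the product net of a decomposition $J\simeq A\times B$. Necessarily $A\simeq L_{/1}$ and $B\simeq R_{/1}$.
\end{lemma}
\begin{proof}
Let $A$ be the full subcategory of objects $a$ with $0\to a$ in $L$, and $B$ that of objects $b$ with $b\to1$ in $R$. By orthogonality $A$ is coreflective, the coreflection of $x$ being the unique $R$-arrow $a\to x$ with $a\in A$. Dually $B$ is reflective, the reflection of $x$ being the unique $L$-arrow $x\to b$ with $b\in B$. So $J$ is equivalent to the full subcategory $M\subseteq\Fun([2],J)$ of diagrams
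\[
a\xrightarrow{\ R\ }x\xrightarrow{\ L\ }b,\qquad a\in A,\ b\in B.
\]
Since $(R,L)$ is a factorization system, composition identifies $M$ with the category of all arrows $a\to b$. But $\Map(a,b)$ is the space of lifts of $0\to a$ against $b\to1$, which is contractible. Hence $M\simeq A\times B$.

An arrow $g\colon x\to x'$ induces an arrow $a\to a'$. By two-out-of-three this always lies in $L$, and it lies in $R$ exactly when $g$ does. So it is invertible exactly when $g\in R$. The argument for $B$ is dual.
\end{proof}

Given a net, the two factorizations of an arrow $f$ form a commutative square with diagonal $f$, which we call \emph{the square of $f$}. It need not be a pullback or a pushout in the ambient category. It is both in $I(f)$, and this is enough to compare arbitrary nets.

\begin{lemma}\label{lem.two-nets}
Let $(L,R)$ and $(L',R')$ be any two nets on $T$, and consider the $(L,R)$-square of an arrow $f$.
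\begin{enumerate}
\item[(a)] If one side lies in $L'$, so does the opposite side.
\item[(b)] If $f$ lies in $L'$, so do all four sides.
\end{enumerate}
The same holds for $R'$. In particular, each of the two nets restricts to a net on each class of the other.
\end{lemma}
\begin{proof}
Pull both nets back to the bounded category $I(f)$, where the square lifts to a square with diagonal $0\to1$. Write $I(f)\simeq A\times B$ according to $(L,R)$. The corners of the square are $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$, so it is both a pullback and a pushout. This proves (a).

Now write $I(f)\simeq A'\times B'$ according to $(L',R')$. The square projects to a pullback square in $B'$, exhibiting $0$ as a product $y\times z$. If $f\in L'$, this product is terminal. Then $\Map(w,y)\times\Map(w,z)$ is contractible for all $w$, so $y$ and $z$ are terminal. All four sides are thus inverted in $B'$, which proves (b). The last assertion follows from (b) and Lemma~\ref{lem.orth}.
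\end{proof}

\section{From oriented categories to decomposition spaces}

We now single out the nets that come from decomposition spaces.

\begin{definition}
An \emph{orientation} of a category $T$ is a net $(L,R)$ such that, for every object $t$, the categories $L_{/t}$ and $R_{/t}$ have initial objects, and one is pointed if and only if the other is. When they are pointed, $t$ is called a \emph{unit}. A functor is \emph{oriented} if it preserves $L$, $R$ and units.
\end{definition}

We write $\Or$ for the resulting category. Its mapping spaces are unions of components of the spaces of all functors.

In a category with an initial object, the slice over an object is pointed exactly when that object is initial. So an $L$-arrow $u\to t$ is initial in $L_{/t}$ exactly when $u$ is a unit. Thus each $t$ receives a unique $L$-arrow $l_t$ from a unit, and likewise a unique $R$-arrow $r_t$ from a unit; ``unique'' always means up to contractible choice. Orientations pull back along right fibrations, since these induce equivalences on slices.

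\begin{example}\label{ex.tw}
For a category $C$, pull back the product net along the left fibration $\tw C\to C\op\times C$. The $R$-arrows are those of the form $h\to gh$, and the $L$-arrows those of the form $g\to gh$. We have $R_{/g}\simeq I(g)$ and $L_{/g}\simeq I(g)\op$. So this net is an orientation, and its units are the invertible arrows of $C$.
\end{example}

\begin{proposition}\label{prop.oriented}
Let $X$ be a decomposition space, and let $T$ be either $\widehat{\sd X}$ or $(\sd X)^\natural$. Then $T$ has a natural orientation, for which each simplex of $X$ induces an oriented functor $\tw[n]\to T$.
\end{proposition}
\begin{proof}
Put $V_{m,n}=X([m]\op\star[n])$, so that $\delta V=\sd X$. By Lemma~\ref{lem.retract} we have maps of Segal spaces $V_{\bullet,0}\to\sd X\leftarrow V_{0,\bullet}$, and restriction is an equivalence $V_{1,1}\to V_{1,0}\times_{V_{0,0}}V_{0,1}$. Composition in $\sd X$ is left inverse to it, as witnessed by the map $V_{1,1}\to V_{2,2}$ induced by the two different surjections $[2]\to[1]$. The same holds in the other order, so Lemma~\ref{lem.orth} applies in both orders.

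Let $L$ and $R$ consist of the retracts in $T$ of the arrows from $V_{1,0}$ and $V_{0,1}$, respectively. These classes are orthogonal in both orders. If $T=\widehat{\sd X}$, all arrows factor in both orders. If $T=(\sd X)^\natural$, the arrows that factor in a given order are the image of a fully faithful functor from an idempotent complete category. They are therefore closed under retracts, and every arrow of $T$ is a retract of an arrow of $\sd X$. So $(L,R)$ is a net in both cases, and it is natural in $X$.

Fix an edge $f$, and let $J$ be $\widehat{I(f)}$ or $I(f)^\natural$, according to the case. By \eqref{eq.slice}, $T_{/f}$ is the corresponding completion of $\sd I(f)$. So is $\tw J$. Indeed $\sd I(f)\to\tw J$ is fully faithful, and in the first case essentially surjective. In the second case, retract diagrams lift along the left fibration $\tw J\to J\op\times J$; so $\tw J$ is idempotent complete, and each of its objects is a retract of an object of $\sd I(f)$. Hence
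\[
T_{/f}\simeq\tw J.
\]
The net pulled back from $T$ and the net of Example~\ref{ex.tw} both contain the net just constructed for $I(f)$, so they agree. Every object of $T$ maps to some $f$, so $(L,R)$ is an orientation. If $f$ is degenerate then $J$ is pointed and $f$ is a unit. Together with naturality, this gives the last assertion.
\end{proof}

Replacing $X$ by $X\op$ transposes $V$, and so exchanges $L$ and $R$.

We write the elements of the poset $\tw[N]$ as pairs $(i,j)$ with $0\le i\le j\le N$. The $L$-arrows decrease $i$, and the $R$-arrows increase $j$.

\begin{proposition}\label{prop.counit}
For any oriented category $T$, restriction along $k\mapsto(n-k,\,n+1+k)$ is an equivalence
\[
\Map_\Or(\tw[2n+1],T)\iso\Map([n],T).
\]
\end{proposition}
\begin{proof}
Put $N=2n+1$. The chain in question consists of the pairs with $i+j=N$. Call a functor on a subposet $P\subseteq\tw[N]$ \emph{good} if it sends the units lying in $P$ to units, and sends the covering relations of $\tw[N]$ lying in $P$ to the correct class. On the chain every functor is good. On $\tw[N]$ the good functors are the oriented ones. We adjoin the missing elements one at a time, in order of increasing $|i+j-N|$, and show that a good functor $F$ on $P$ has a unique good extension to $P\cup\{v\}$.

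By symmetry assume that $v=(i,j)$ has $i+j>N$. All $(i',j')\in P$ satisfy $i'+j'\le i+j$. Hence $P_{>v}$ has least element $q=(i-1,j)$. Likewise $P_{<v}$ has greatest element $p=(i,j-1)$ if $i<j$, and is empty if $i=j$. The new covering relations are $v\to q$, which is in $L$, and, if $i<j$, also $p\to v$, which is in $R$.

The nerve of $P\cup\{v\}$ is the union of the nerves of $P$ and $P_{<v}\star\{v\}\star P_{>v}$, along that of $P_{<v}\star P_{>v}$. By cofinality, an extension of $F$ is therefore a factorization of $F(p\to q)$ if $i<j$, and an arrow into $Fq$ if $i=j$. It is good exactly when it is the $(R,L)$-factorization, respectively the arrow $l_{Fq}$. Both are unique.
\end{proof}

\begin{theorem}\label{thm.rec}
The functor $\tw$ is an equivalence from the category of Rezk complete decomposition spaces and all simplicial maps to $\Or$. Its inverse is given by $S(T)_n=\Map_\Or(\tw[n],T)$.
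\end{theorem}
\begin{proof}
The right adjoint of $\sd$ sends $T$ to $\Map(\tw[\bullet],T)$, and $S(T)$ is a subobject of this. The counit restricts to a natural map $\sd S(T)\to T$, which is an equivalence by Proposition~\ref{prop.counit}. By (A), $S(T)$ is a Rezk complete decomposition space.

By adjunction, $\Map(S(T),S(T'))$ is the space of those functors $T\to T'$ whose composite with every oriented functor $\tw[n]\to T$ is oriented. By Proposition~\ref{prop.counit}, each $L$-arrow, $R$-arrow or unit of $T$ is the image of one in $\tw[3]$ under an oriented functor. So these are exactly the oriented functors, and $S$ is fully faithful.

If $X$ is Rezk complete, Proposition~\ref{prop.oriented} gives a map $X\to S(\tw X)$. Its subdivision is a section of the counit, hence an equivalence. As $\sd$ is conservative, $X\simeq S(\tw X)$.
\end{proof}

\begin{corollary}\label{cor.cauchy}
Every decomposition space $X$ has a natural map to a Cauchy complete one, namely $X^\natural=S((\sd X)^\natural)$, and $\decomp_{/X}\simeq\decomp_{/X^\natural}$. An $\infty$-topos is a slice of $\decomp$ if and only if it is $\Psh(T)$ for a category $T$ admitting an orientation.
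\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop.oriented}, Theorem~\ref{thm.rec} and (B).
\end{proof}

For a category, $X^\natural$ is the usual idempotent completion, by the argument given for $\tw J$ above.

\section{Proof of main theorem}

By Theorem~\ref{thm.rec}, our task is to compare two orientations $(L,R)$ and $(L',R')$ of one category $T$. We write $l'_t$ and $r'_t$ for the arrows from units in the second.

\begin{lemma}\label{lem.two-or}
The two orientations have the same units. For every object $t$,
\[
r_t\in R'\iff l_t\in L',\qquad\qquad r_t\in L'\iff l_t\in R'.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.two-nets}, $(L',R')$ induces a net on the bounded category $L_{/t}$. Lemma~\ref{lem.product} then gives
\[
L_{/t}\simeq(L\cap L')_{/t}\times(L\cap R')_{/t}.
\]
The arrow $l_t$ goes from the initial to the terminal object, so it lies in $L'$ exactly when the second factor is pointed. There are analogous decompositions of $R_{/t}$, $L'_{/t}$ and $R'_{/t}$. Hence $t$ is a unit, for either orientation, exactly when the slices over $t$ of all four intersections are pointed.

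Since the units agree, $r_t\in R'$ if and only if $r_t\simeq r'_t$, if and only if $r'_t\in R$. By the decomposition of $R'_{/t}$, this says that $(L\cap R')_{/t}$ is pointed, that is, $l_t\in L'$. For the second equivalence, exchange $L'$ and $R'$.
\end{proof}

This settles the problem locally.

\begin{proposition}\label{prop.local}
Let $J$ be a bounded category. The orientations of $\tw J$ are in bijection with the nets on $J$. The product net of $J\simeq A\times B$ corresponds to the orientation transported along $\tw(A\times B)\simeq\tw(A\op\times B)$.
\end{proposition}
\begin{proof}
Let $(L,R)$ be the orientation of Example~\ref{ex.tw}, and $(L',R')$ any other. For composable arrows $h\colon w\to x$ and $g\colon x\to y$, the square of $\id_x\to gh$ consists of
\[
\id_x\xrightarrow{\ l_h\ }h\longrightarrow gh\qquad\text{and}\qquad\id_x\xrightarrow{\ r_g\ }g\longrightarrow gh.
\]
By Lemma~\ref{lem.two-nets}(a), the arrow $h\to gh$ lies in $L'$, or in $R'$, exactly when $r_g$ does. The arrow $g\to gh$ is related to $l_h$ in the same way.

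The net $(L',R')$ induces a net on $R_{/(0\to1)}\simeq J$. Taking $w=0$ above shows that its classes are
\begin{equation}\label{eq.net}
\{g: r_g\in L'\}\qquad\text{and}\qquad\{g:r_g\in R'\}.
\end{equation}
Let $J\simeq A\times B$ be the corresponding decomposition. For $g=(\alpha,\id)$ we have $r_g\in L'$, and so $l_g\in R'$ by Lemma~\ref{lem.two-or}. For $g=(\id,\beta)$ we have $r_g\in R'$, and so $l_g\in L'$. Thus $R\subseteq L'$ and $L\subseteq R'$ in the direction of $\tw A$, while $R\subseteq R'$ and $L\subseteq L'$ in the direction of $\tw B$. So $(L',R')$ contains the net of $\tw(A\op\times B)$, and is therefore equal to it. Conversely, for that orientation \eqref{eq.net} is the product net of $A\times B$.
\end{proof}

The next theorem glues the local decompositions.

\begin{theorem}\label{thm.kernel}
The functor $\Phi\colon W\mapsto(\delta W,\ \delta^-W,\ \sd\delta W\simeq\sd\delta^-W)$ is an equivalence between
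\begin{enumerate}
\item[(i)] bisimplicial spaces whose diagonal is a Rezk complete decomposition space, and
\item[(ii)] triples $(X,Y,e)$, where $X$ and $Y$ are Rezk complete decomposition spaces and $e$ is an equivalence $\tw X\simeq\tw Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Regard $\Phi$ as a functor from all bisimplicial spaces to all triples $(X,Y,\sd X\simeq\sd Y)$ of simplicial spaces. It is conservative, and by (A) it sends $W$ to (ii) exactly when $W$ is in (i). It preserves colimits, so it has a right adjoint $\Psi$. It suffices to show that the counit is invertible at each triple in (ii), for then the unit is invertible on (i) by conservativity. Since $\sd$ is conservative, we need only treat the $X$-component of the counit.

Use $e$ to view $T=\tw X$ as a category with two orientations. The functor $\Phi$ sends the representable at $([m],[n])$ to the pair $[m]\times[n]$ and $[m]\op\times[n]$, which give two orientations of $\tw[m]\times\tw[n]$. By Theorem~\ref{thm.rec}, $\Psi(X,Y,e)_{m,n}$ is the space of functors
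\[
F\colon\tw[m]\times\tw[n]\longrightarrow T
\]
that are oriented for both. The counit $\Psi(X,Y,e)_{n,n}\to X_n\simeq\Map_\Or(\tw[n],T)$ is restriction along the diagonal.

Evaluation at the terminal object maps both of these spaces to the space of objects of $T$, and we compare the fibres over an object $f$. This amounts to replacing $T$ by $T_{/f}$ and requiring all functors to preserve terminal objects. By \eqref{eq.slice} and Proposition~\ref{prop.local} we have $T_{/f}\simeq\tw A\times\tw B$, with the two orientations coming from $A\times B$ and $A\op\times B$.

In both the source and the target of $F$, the classes $L\cap R'$ and $R\cap L'$ generate the direction of the first factor. The classes $L\cap L'$ and $R\cap R'$ generate the direction of the second. Now $F$ preserves these four classes. So its $\tw A$-component inverts the second direction, and its $\tw B$-component inverts the first. Since $\tw[n]$ has a terminal object, the two projections from $\tw[n]\times\tw[n]$ are the localizations at these directions. Hence $F$ is uniquely a product $F_A\times F_B$. Such a product is oriented for both orientations exactly when $F_A$ and $F_B$ are oriented.

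Thus both fibres are the space of pairs of oriented functors $\tw[n]\to\tw A$ and $\tw[n]\to\tw B$ preserving terminal objects, and restriction along the diagonal identifies them.
\end{proof}

\begin{theorem}[Main theorem]\label{thm.main}
For Rezk complete decomposition spaces $X$ and $Y$, the space $\Spl(X)$ of splittings of $X$ is a set, and
\[
\coprod_{\sigma\in\Spl(X)}\Eq(X^\sigma,Y)\iso\Eq(\tw X,\tw Y).
\]
For arbitrary decomposition spaces $X$ and $Y$,
\[
\coprod_{\sigma\in\Spl(X^\natural)}\Eq\big((X^\natural)^\sigma,Y^\natural\big)\iso\Eq(\decomp_{/X},\decomp_{/Y}).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm.kernel}, $\Spl(X)$ is the space of pairs $(Y,e)$, and forgetting $e$ is the map $\sigma\mapsto X^\sigma$. By Theorem~\ref{thm.rec}, the space of such pairs is the set of orientations of $\tw X$. Taking the fibre over a given $Y$ yields the first formula. The second follows from the first by (B), \eqref{eq.morita} and Corollary~\ref{cor.cauchy}.
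\end{proof}

If $X$ and $Y$ are simplicial sets, the same formula describes the equivalences between the ordinary toposes of \cite{KS}. Indeed, these too are the equivalences $(\sd X)^\natural\simeq(\sd Y)^\natural$.

\begin{corollary}\label{cor.spl}
A splitting of a Rezk complete decomposition space $X$ is the same as a family of product nets, $I(f)\simeq A_f\times B_f$ for each edge $f$, compatible with pullback along the maps $I(g)\to I(f)$ induced by the arrows of $\tw X$.
\end{corollary}
\begin{proof}
An orientation of $T=\tw X$ is the same as a compatible family of orientations of its slices. Indeed, given a family, declare $g\to f$ to be in $L'$ or $R'$ if it is so as an arrow to the terminal object of $T_{/f}$. By compatibility these classes pull back to the given ones, and all the axioms can be checked in slices. Now apply \eqref{eq.slice} and Proposition~\ref{prop.local}, noting that \eqref{eq.net} commutes with pullback along CULF functors.
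\end{proof}

For a directed graph the intervals are $[0]$ and $[1]$, which have one and two nets. So the splittings are the sets of edges, as in the introduction.

\begin{remark}
The isotropy group of $\Psh(T)$, one of the invariants asked about in \cite{KS}, is the presheaf $t\mapsto\Aut(T_{/t}\to T)$; see \cite{FHS}. For Rezk complete $X$, Theorem~\ref{thm.rec} and \eqref{eq.slice} identify its value at $f$ with the loop space of $\Map(I(f),X)$ at the canonical map. For a category $C$, this is the group of natural automorphisms of the functor $I(f)\to C$.
\end{remark}

\begin{corollary}\label{cor.aut}
Let $\mathcal D$ be the category of Cauchy complete decomposition spaces and CULF maps. Then $\Aut(\mathcal D)\simeq\mathbb Z/2$, generated by $X\mapsto X\op$.
\end{corollary}
\begin{proof}
Let $\mathcal R$ be the category of idempotent complete categories and right fibrations. By Theorem~\ref{thm.rec} and (B), $\tw\colon\mathcal D\to\mathcal R$ is the right fibration associated with the presheaf of sets $O$ sending a category to its set of orientations. This functor is intrinsic to $\mathcal D$, as it sends $X$ to the completely compact objects of $\mathcal D_{/X}\simeq\Psh(\tw X)$. Hence $\Aut(\mathcal D)$ is a retract of the discrete group $\Aut(O)$. Since $X\mapsto X\op$ is nontrivial, it remains to show that any $\varphi\in\Aut(O)$ fixes all orientations or reverses all of them.

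Let $I$ be bounded and idempotent complete, and put $J=I\star[1]$. Let $p$ be the first of the two new objects. Every nonterminal object of $J$ maps to $p$, but $1$ does not. If $J\simeq A\times B$ with $a\in A$ and $b\in B$ nonterminal, then maps $(a,1)\to p$ and $(1,b)\to p$ would combine to a map $1\to p$. So $J$ has only the two trivial nets, and by Proposition~\ref{prop.local}, $\varphi$ either fixes or reverses the orientation of $\tw J$. The inclusions $I\to J\leftarrow[1]$ are CULF, so $\varphi$ does the same to $\tw I$ and to $\tw[1]$. The alternative is thus decided by $\tw[1]$, independently of $I$. Every slice of an oriented object of $\mathcal R$ is such a $\tw I$, and orientations are determined on slices.
\end{proof}

\section{Twisted arrow categories and \texorpdfstring{$Q$}{Q}-constructions}

A partial reversal of a category need not be a category: reverse one edge of $\cdot\to\cdot\leftarrow\cdot$. When it is one, the splitting becomes a product after passing to a cover, much as in de Rham's decomposition theorem.

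\begin{theorem}\label{thm.cat}
Two categories $C$ and $D$ have equivalent twisted arrow categories if and only if there are a space $K$ and categories $A$ and $B$ over $K$ with
\[
C\simeq A\times_K B\qquad\text{and}\qquad D\simeq A\op\times_K B.
\]
One can take for $K$ the classifying space of $C$. In particular, if $C$ is weakly contractible, then $C\simeq A\times B$ and $D\simeq A\op\times B$.
\end{theorem}
\begin{proof}
For sufficiency take $W_{m,n}=A_m\times_K B_n$. Conversely, Theorem~\ref{thm.kernel} gives $W$ with $\delta W\simeq C$ and $\delta^-W\simeq D$. Apply Lemma~\ref{lem.retract} both to $W$ and to $W$ with its first direction reversed. It shows that
\[
W_{m,n}\iso W_{m,0}\times_{W_{0,0}}W_{0,n}
\]
for restriction to the two sides through any of the four corners of $[m]\times[n]$.

A simplicial map that is cartesian on first-vertex and last-vertex inclusions is cartesian on all maps. Indeed, by cancellation it is cartesian on maps preserving the first vertex and on maps preserving the last, and these generate $\Delta$. Applying this once in each variable, we find that every map $[m]\to[m']$ induces a cartesian transformation $W_{m',\bullet}\to W_{m,\bullet}$.

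Put $A_m=|W_{m,\bullet}|$, $B_n=|W_{\bullet,n}|$ and $K=|W|\simeq|C|$. By descent \cite[Theorem~6.1.3.9]{HTT}, each $W_{\bullet,n}\to A$ is cartesian. By descent again, $W_{m,n}\simeq A_m\times_K B_n$. This gives the two formulas.

It remains to see that $A$ and $B$ are complete Segal spaces, which can be checked in the fibre over each point $k\in K$. The fibre of $W_{\bullet,0}$ is a complete Segal space by Lemma~\ref{lem.retract}. It is the product of the fibre of $A$ with the nonempty fibre of $B_0$. So the fibre of $A$ is a retract of a complete Segal space, and is therefore one. The same applies to $B$.
\end{proof}

\begin{example}
The space $K$ is needed even for finite categories. Let $\mathbb Z/2$ act on $\Lambda=(\cdot\to\cdot\leftarrow\cdot)$ by reflection. Put
\[
C=(\Lambda\times\Lambda)\rtimes\mathbb Z/2,\qquad D=(\Lambda\op\times\Lambda)\rtimes\mathbb Z/2.
\]
Then $\tw C\simeq\tw D$, with $K=B(\mathbb Z/2)$. The category $C$ has five isomorphism classes of objects, and some object has no nontrivial endomorphisms. So $C$ is not a nontrivial product. Yet $D$ is equivalent to neither $C$ nor $C\op$: it has a weakly initial and a weakly terminal object, whereas $C$ has no weakly initial object.
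\end{example}

We turn to ordinary small exact categories \cite{Quillen,Buhler}. An arrow $s\to t$ of Quillen's category $Q\EE$ identifies $s$ with an admissible subquotient of $t$. Let $R$ consist of the inflations, and $L$ of the deflations read backwards. Each arrow factors uniquely in both orders, and its square is a bicartesian square of $\EE$ \cite[\S2]{Quillen}. The slices $R_{/t}$ and $L_{/t}$ are the posets of admissible subobjects and quotients of $t$. So $(L,R)$ is an orientation whose only unit is $0$; it is the one coming from the Waldhausen construction.

The orientation does not directly record the other morphisms of $\EE$, or their addition. We first recover these. Write $\EE\infl$ for the category of inflations.

\begin{lemma}\label{lem.infl}
Every equivalence $G\colon\EE\infl\to\FF\infl$ extends to an equivalence of exact categories $\EE\to\FF$.
\end{lemma}
\begin{proof}
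Given inflations $a\rat n$ and $b\rat n$, the first factors through the second in $\EE$ if and only if any two parallel inflations out of $n$ that agree on $b$ agree on $a$. To see this, test on $(1,0),(1,p)\colon n\rat n\oplus n/b$, where $p$ is the projection. So $G$ preserves and reflects containment of admissible subobjects.

We claim that the map $c\colon Ga\oplus Gb\to m:=G(a\oplus b)$ induced by the inclusions is invertible. Choose inflations $j_1,j_2\colon a\rat a'$ which $G$ sends to the first inclusion and the diagonal $Ga\rat Ga\oplus Ga$. Put
\[
d=G(j_2\oplus1)-G(j_1\oplus1)\colon m\longrightarrow m':=G(a'\oplus b).
\]
Then $d$ vanishes on $Gb$ and restricts to an inflation on $Ga$. The graph $(1,d)\colon m\to m\oplus m'$ is an inflation. So is $(1,d)c$, which up to reordering is a triangular matrix with inflations on the diagonal. Each of the two is the least admissible subobject of $m\oplus m'$ containing $Ga$ and $Gb$. For $Ga\oplus Gb$ this is clear, and for $m$ it follows from the first paragraph. This proves the claim.

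For any $f\colon a\to b$, let $Hf$ be the second component of $G(1,f)\colon Ga\to Ga\oplus Gb$. For any inflation $i$ out of $a$ we have $(i,f)=(i\oplus1)(1,f)$, so $G(i,f)$ also has second component $Hf$. Applying this to
\[
((1,f),gf)=(1\oplus(1,g))\circ(1,f)
\]
gives $H(gf)=Hg\circ Hf$. In particular $H1$ is idempotent. By symmetry $G(1,1)=(H1,H1)$, and this is a monomorphism, so $H1=1$. For an inflation $k$, the identity $(1,k)=(1\oplus k)(1,1)$ now gives $Hk=Gk$.

Thus $H$ is a functor extending $G$. It preserves direct sums, so it is additive. A transformation between additive functors that is natural for inflations is natural for graphs, hence for all maps. So the extension of $G^{-1}$ is inverse to $H$. Both preserve inflations and cokernels, so both are exact.
\end{proof}

\begin{theorem}\label{thm.exact}
For exact categories $\EE$ and $\FF$, the categories $Q\EE$ and $Q\FF$ are equivalent if and only if there are equivalences of exact categories
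\[
\EE\simeq\EE_1\times\EE_2\qquad\text{and}\qquad\FF\simeq\EE_1\op\times\EE_2.
\]
\end{theorem}
\begin{proof}
Sufficiency holds because $Q$ preserves products and $Q(\EE_1\op)\simeq Q\EE_1$. Conversely, identify $Q\EE$ and $Q\FF$ with one category $T$, with orientations $(L,R)$ and $(L',R')$. Sums and quotients are formed in $\EE$ unless marked otherwise.

\emph{Two classes of objects.} Put
\[
T_+=\{t:r_t\in R'\},\qquad T_-=\{t:r_t\in L'\}.
\]
These conditions say that $r_t\simeq r'_t$, respectively $r_t\simeq l'_t$. By Lemma~\ref{lem.two-or} they are symmetric in $\EE$ and $\FF$. For an inflation $s\rat t$, the paths $0\to s\to t$ and $0\to t/s\to t$ form an $(L,R)$-square. So Lemmas~\ref{lem.two-nets} and~\ref{lem.two-or} give:
\begin{itemize}
\item $s\to t$ lies in $R'$ (resp.\ $L'$) exactly when $t/s$ lies in $T_+$ (resp.\ $T_-$);
\item $t/s\to t$ lies in $L'$ (resp.\ $R'$) exactly when $s$ lies in $T_+$ (resp.\ $T_-$).
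\end{itemize}
In particular $T_+$ and $T_-$ are closed under extensions. They define exact subcategories $\EE_\pm\subseteq\EE$, and likewise $\FF_\pm\subseteq\FF$. By two-out-of-three, $R$ and $R'$ agree between objects of $T_+$, while $L$ and $R'$ agree between objects of $T_-$. That is,
\begin{equation}\label{eq.infl}
\FF_+\infl\simeq\EE_+\infl,\qquad\FF_-\infl\simeq(\EE_-\op)\infl.
\end{equation}
By Lemma~\ref{lem.infl}, $\FF_+\simeq\EE_+$ and $\FF_-\simeq\EE_-\op$. By symmetry, it remains to prove that $\EE\simeq\EE_-\times\EE_+$.

Factor $r_t$ in the two ways given by $(L',R')$. By Lemma~\ref{lem.two-nets}(b), the factors are inflations of $\EE$. So $t$ has a unique admissible subobject $t_+\in T_+$ with quotient in $T_-$, and a unique admissible subobject $t_-\in T_-$ with quotient $t^+:=t/t_-$ in $T_+$. For $a\in T_+$ and $b\in T_-$, the graph of any map $a\to b$ must equal $(a\oplus b)_+$, so the map is zero. Likewise every map $b\to a$ is zero. Direct summands of conflations are conflations \cite[\S2]{Buhler}, so it now suffices to show that $t\to t^+$ has a section in $\EE$.

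\emph{For $a\in T_+$, the inclusion $t\to t\oplus a$ is a split inflation of $\FF$.} It lies in $R'$. Let $q_a\colon a\to t\oplus a$ be the arrow of $T$ given by the subquotient $(t_+\oplus a)/t_+$. It factors through $t_+\oplus a$, and both factors lie in $L'$ by the rules above. The two paths
\[
0\xrightarrow{\ q_0\ }t\longrightarrow t\oplus a\qquad\text{and}\qquad0\xrightarrow{\ r_a\ }a\xrightarrow{\ q_a\ }t\oplus a
\]
both give the subquotient $t_+/t_+$. They therefore form an $(L',R')$-square, which is a conflation of $\FF$. Let $\xi_a\in\Ext_\FF(a,t)$ be its class.

An inflation $j\colon a'\rat a$ of $\FF_+$ is one of $\EE_+$ by \eqref{eq.infl}, and $q_a\circ j=(1\oplus j)\circ q_{a'}$ in $T$. This is again an $(L',R')$-square, so $\xi_{a'}=j^*\xi_a$. Apply this to the two inclusions $a\rat a\oplus_\FF a$ and to their sum, the diagonal. We get $\xi_a=\xi_a+\xi_a$, so $\xi_a=0$. Thus $t\oplus a\cong t\oplus_\FF a$ under $t$.

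\emph{The section.} Consider the arrows $\pi_0\colon t^+\to t$ and $\pi\colon t^+\oplus a\to t\oplus a$ of $T$ given by the deflations of $\EE$ with kernel $t_-$. They lie in $L\cap R'$. In $\FF$ they are therefore the unique admissible subobjects in $T_+$ with quotient in $T_-$. So the isomorphism $t\oplus a\cong t\oplus_\FF a$ identifies $\pi$ with $\pi_0\oplus_\FF1$. It follows that the commutative square formed by $\pi_0$, $\pi$ and the inclusions $t^+\to t^+\oplus a$ and $t\to t\oplus a$ is a pushout in $\FF$.

Now take $a=t^+$, and let $s$ be the automorphism $(x,y)\mapsto(x+y,y)$ of $t^+\oplus a$ in $\EE$. Automorphisms in $\EE$, in $T$ and in $\FF$ are the same thing, and $s$ fixes the first summand. By the pushout property there is an automorphism $\tilde s$ of $t\oplus a$ with $\tilde s\pi=\pi s$ in $T$. Read in $\EE$, this says that $\tilde s$ covers $s$ along the deflation $t\oplus a\to t^+\oplus a$. The component $a\to t$ of $\tilde s$ is then a section of $t\to t^+$.
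\end{proof}

\begin{corollary}
A ring with no nontrivial central idempotents is determined, up to Morita equivalence and passage to the opposite ring, by the $Q$-construction of its finitely generated projective modules.
\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{BOORS} J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli, C.~I. Scheimbauer. \emph{2-Segal objects and the Waldhausen construction}. Algebr. Geom. Topol. 21 (2021). arXiv:1809.10924.

\bibitem{BOORS2} J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli, C.~I. Scheimbauer. \emph{The edgewise subdivision criterion for 2-Segal objects}. Proc. Amer. Math. Soc. 148 (2020). arXiv:1807.05069.

\bibitem{Buhler} T.~B\"uhler. \emph{Exact categories}. Expo. Math. 28 (2010).

\bibitem{Burkin} S.~Burkin. \emph{Twisted arrow categories, operads and Segal conditions}. arXiv:2105.11613.

\bibitem{DK} T.~Dyckerhoff, M.~Kapranov. \emph{Higher Segal spaces}. Lecture Notes in Math. 2244, Springer, 2019.

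\bibitem{FGKPW} M.~Feller, R.~Garner, J.~Kock, M.~U. Proulx, M.~Weber. \emph{Every 2-Segal space is unital}. Commun. Contemp. Math. 23 (2021).

\bibitem{FHS} J.~Funk, P.~Hofstra, B.~Steinberg. \emph{Isotropy and crossed toposes}. Theory Appl. Categ. 26 (2012).

\bibitem{GKT} I.~G\'alvez-Carrillo, J.~Kock, A.~Tonks. \emph{Decomposition spaces, incidence algebras and M\"obius inversion I, II, III}. Adv. Math. 331, 333, 334 (2018).

\bibitem{Hackney} P.~Hackney. \emph{Operadic categories and 2-Segal sets}. arXiv:2312.00756.

\bibitem{HK} P.~Hackney, J.~Kock. \emph{Culf maps and edgewise subdivision}. With an appendix coauthored with J.~Steinebrunner. arXiv:2210.11191.

\bibitem{Hashimoto} J.~Hashimoto. \emph{On direct product decomposition of partially ordered sets}. Ann. of Math. 54 (1951).

\bibitem{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens, J.~Nuiten. \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}. Forum Math. Sigma 11 (2023).

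\bibitem{Juran} B.~Juran. \emph{On orthogonal factorization systems and double categories}. arXiv:2501.01363.

\bibitem{KS} J.~Kock, D.~I. Spivak. \emph{Decomposition-space slices are toposes}. Proc. Amer. Math. Soc. 148 (2020). arXiv:1807.06000.

\bibitem{Lihova} J.~Lihov\'a. \emph{On posets with isomorphic interval posets}. Czechoslovak Math. J. 49 (1999), 67--80.

\bibitem{HTT} J.~Lurie. \emph{Higher topos theory}. Ann. of Math. Studies 170, Princeton, 2009.

\bibitem{Quillen} D.~Quillen. \emph{Higher algebraic $K$-theory I}. Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Riva} L.~Riva. \emph{Some equivalent characterizations of the twisted arrow category}. arXiv:2612.13641.

\bibitem{Slavik} V.~Slav\'{\i}k. \emph{On lattices with isomorphic interval lattices}. Czechoslovak Math. J. 35 (1985).

\bibitem{Toen} B.~To\"en. \emph{Vers une axiomatisation de la th\'eorie des cat\'egories sup\'erieures}. $K$-Theory 34 (2005).

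\end{thebibliography}

\end{document}
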